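\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Proportional Representation at Every Committee Size\\ by a Lottery over Rankings in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study approval-based committee elections in which one ranking of the candidates must supply the committees of all sizes. Whether some ranking always satisfies \emph{Extended Justified Representation} (EJR) at every prefix is a long-standing question. I answer its ex-ante version. Every profile admits a lottery over rankings under which, for every size $k$, every $\ell$-cohesive group has expected average utility at least $\ell$, and every group receives its group resource proportional (GRP) share. I also give two candidate monotone lotteries that satisfy GRP at every size. One is ex-ante Pareto efficient at every size. The other satisfies PJR+ at every prefix of every realized ranking. All three lotteries are computed exactly in polynomial time. The deterministic question remains open.
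\end{abstract}

\section{Introduction}\label{sec:introduction}

In an approval-based multiwinner election, voters name the candidates they accept and a committee of $k$ candidates is chosen. For a single value of $k$, the main existence questions about proportionality now have answers. Ai~\cite{ai} and Frank and Peters~\cite{frank} compute committees with \emph{Full Justified Representation} (FJR) in polynomial time. Becker, Greger, and Peters~\cite{bgp} do the same for the core.

These algorithms fix the price of a candidate from $k$, so their outputs for different sizes need not be nested. Many applications require nested outputs. A waiting list must stay fair wherever it is cut, and so must a list of recommendations. This requirement is called \emph{committee monotonicity}, and a rule that meets it is in effect a ranking of the candidates~\cite{rankings}. Sequential Phragm\'en produces a ranking whose prefixes satisfy \emph{Proportional Justified Representation} (PJR)~\cite{phragmen}. Whether the same can be done for EJR is one of the open problems recorded by Lackner and Skowron~\cite{book}.

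Randomization has led to strong guarantees for a single size~\cite{bobw,sv}. It does not automatically help with nesting. Lotteries for different sizes come from a common random ranking only if no candidate's selection probability ever falls as $k$ grows. Probability given to a candidate at a small size can therefore never be withdrawn. This paper shows that the principal ex-ante guarantees survive this restriction without any loss.

\subsection{Results and Technical Overview}

The axioms are defined in Section~\ref{sec:preliminaries}. In each theorem the rule outputs an explicit lottery over rankings, and the guarantee holds for all committee sizes at once.

\begin{theorem}[Average representation]\label{thm:average}
There is a polynomial-time rule that satisfies ex-ante AJR+ and ex-ante GRP at every size. In particular, at every size, every $\ell$-cohesive group has expected average utility at least $\ell$.
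\end{theorem}

Thus ex-ante EJR is compatible with committee monotonicity. The stated average cannot be improved, and deterministic committees cannot guarantee it even for a single size~\cite{complexity}.

\begin{theorem}[Efficiency]\label{thm:efficient}
There is a candidate monotone polynomial-time rule that is ex-ante efficient and satisfies ex-ante GRP at every size.
\end{theorem}

\begin{theorem}[Best of both worlds]\label{thm:bobw}
There is a candidate monotone polynomial-time rule that satisfies ex-ante GRP and ex-post PJR+ at every size.
\end{theorem}

All three rules use the same clock. At time $\tau$ each voter has earned $\tau$ units of money, and each candidate can absorb one unit from its supporters. I keep the total amount spent as large as possible, while never lowering the amount that any candidate has received. Payments may be reassigned between voters. Reading off the amounts whenever their total is an integer gives the selection probabilities of a random ranking, and maximality of spending gives GRP.

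For Theorem~\ref{thm:average}, consider a voter whose approved candidates are all fully paid. Her new income can replace earlier payments of other voters. Those voters then have more to spend, and I distribute their money by a weighted Nash product. The optimality conditions imply a system of \emph{linear} inequalities that is additive over time. The algorithm solves this system and never computes the Nash optimum itself, which may be irrational.

For the other two theorems, money is offered to candidates in a priority order. A lifting lemma shows that the resulting lottery is candidate monotone whenever the order is. Phragm\'en's order gives Theorem~\ref{thm:bobw}. For Theorem~\ref{thm:efficient}, I build one order that carries a certificate of efficiency for each size.

The algorithms appear in Section~\ref{sec:algorithm}, their running times in Section~\ref{sec:complexity}, and the proofs in Section~\ref{sec:proof}.

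\subsection{Related work}

\paragraph{Lotteries for one size.}
Aziz et al.~\cite{bobw} introduced best-of-both-worlds fairness for committees. The closest work is that of Suzuki and Vollen~\cite{sv}. They define GRP, characterize it by maximum flows, and combine it, for a given $k$, with efficiency or with ex-post FJR or EJR+. I use their network, and the GRP part of Lemma~\ref{lem:path} is one direction of their characterization. Kehne, Schmidt-Kraepelin, and Sornat~\cite{robust} study monotone lotteries with ex-post EJR+ for a given $k$. Peters~\cite{jpeters} studies monotone proportional lotteries for ranked ballots.

\paragraph{Divisible budgets.}
The average guarantee of the Nash product is known for budget division~\cite{abm}, and related guarantees are studied in cake sharing~\cite{cake}. Raising voter weights until a new candidate becomes welfare-maximal is the idea of the sequential utilitarian rule of Brandl et al.~\cite{bbps}, which is efficient, fair, and monotone for one unit of budget. The redistributive utilitarian rule~\cite{sv} carries that idea to committees of a given size. My order for Theorem~\ref{thm:efficient} is a variant that does not depend on $k$. The priority allocation is Edmonds's greedy algorithm for polymatroids~\cite{edmonds}.

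\paragraph{Nested outcomes.}
EJR and committee monotonicity are compatible when candidates have unlimited copies~\cite{apportionment}. For party lists, G\"olz, Peters, and Procaccia~\cite{house} give house monotone lotteries that are proportional in expectation. Efficiency of deterministic approval rankings is studied in~\cite{effrank}. To my knowledge, none of the three guarantees above was known to hold for all sizes simultaneously on general approval profiles.

\subsection{Limitations}

My goal was to decide whether a \emph{deterministic} ranking can satisfy EJR at every prefix, and I did not succeed. Theorem~\ref{thm:average} concerns expected utilities, and a realized prefix may violate EJR. The three theorems use three different rules. I do not claim that one rule has all of their properties.

\section{Preliminaries}\label{sec:preliminaries}

Let $N=\{1,\dots,n\}$ be the voters and $C$ a set of $m$ candidates. Voter $i$ approves $A_i\subseteq C$. For $c\in C$, $U\subseteq C$, and $S\subseteq N$, write
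\[
N_c=\{i:c\in A_i\},\qquad N(U)=\bigcup_{c\in U}N_c,\qquad A(S)=\bigcup_{i\in S}A_i .
\]
For $x\in\mathbb R^C$, put $x(U)=\sum_{c\in U}x_c$ and $u_i(x)=x(A_i)$. I write $H+c$ for $H\cup\{c\}$, and I fix an order on $C$ for breaking ties.

A \emph{rule} maps each profile to a lottery over rankings of $C$. Let $W_k$ be the set of the first $k$ candidates in the random ranking, and let
\[
x_c(k)=\Pr[c\in W_k].
\]
Then $u_i(x(k))$ is the expected utility of voter $i$ at size $k$. The realized committees $W_1\subset\dots\subset W_m$ are always nested.

\begin{definition}[Ex-ante axioms]
Let $x=x(k)$. At size $k$, the lottery
\begin{itemize}
\item satisfies \emph{AJR+} if, for every $c$ with $x_c<1$ and every nonempty $S\subseteq N_c$,
\[
\frac1{|S|}\sum_{i\in S}u_i(x)\ \ge\ \frac{|S|k}{n};
\]
\item satisfies \emph{GRP}~\cite{sv} if, for every $S\subseteq N$,
\[
x(A(S))\ \ge\ \min_{R\subseteq S}\Bigl(\frac kn|S\setminus R|+|A(R)|\Bigr);
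\]
\item is \emph{efficient} if no $z\in[0,1]^C$ with $z(C)=k$ has $u_i(z)\ge u_i(x)$ for all $i$, with strict inequality for some $i$.
\end{itemize}
\end{definition}

\begin{definition}[Ex-post PJR+]
A committee $W$ of size $k$ satisfies \emph{PJR+}~\cite{plus} if $|W\cap A(S)|\ge\ell$ whenever $\ell$ is a positive integer, $c\notin W$, $S\subseteq N_c$, and $|S|\ge\ell n/k$. A lottery satisfies PJR+ \emph{ex post} at size $k$ if $W_k$ does so with probability one.
\end{definition}

\begin{definition}[Candidate monotonicity]
A rule is \emph{candidate monotone} if, for every $k$ and $c$, the probability $x_c(k)$ does not fall when a voter adds $c$ to her ballot.
\end{definition}

A group $S$ is \emph{$\ell$-cohesive} if $|S|\ge\ell n/k$ and its members approve at least $\ell$ candidates in common. EJR requires that some member of each such group has utility at least $\ell$~\cite{jr}. The demands in FJR come from \emph{weakly $(\ell,T)$-cohesive} groups, for which $|S|\ge|T|n/k$ and $|A_i\cap T|\ge\ell$ for all $i\in S$.

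\begin{observation}\label{obs:implications}
Under AJR+, every $\ell$-cohesive group has expected average utility at least $\ell$. Under GRP, every weakly $(\ell,T)$-cohesive group $S$ has $x(A(S))\ge\ell$.
\end{observation}

\begin{proof}
Consider an $\ell$-cohesive group. If one of its common candidates has $x_c<1$, apply AJR+ to that candidate. Otherwise all its common candidates are selected surely, and every member has utility at least $\ell$.

For the second claim, examine the minimum in GRP. The choice $R=\varnothing$ gives $|S|k/n\ge|T|\ge\ell$. Every other choice gives at least $|A(R)|\ge\ell$.
\end{proof}

The second claim is the ex-ante form of FPJR~\cite{fpjr}. The bound in AJR+ is tight: if the electorate consists of two disjoint parties with more than $k$ candidates each, the two guarantees sum to $k$.

\paragraph{Unapproved candidates.}
I assume that every candidate has a supporter. If only $m_0$ candidates do, rank those by the constructions below and append the others in the fixed order. For $k\le m_0$ the appended candidates affect no axiom. For $k>m_0$ every approved candidate is selected surely, and all the axioms hold. Candidate monotonicity is also preserved. A candidate without supporters is never among the first $m_0$, and after its first approval it is always among the first $m_0+1$.

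\section{Construction of the Algorithms}\label{sec:algorithm}

\subsection{Payments and spending paths}

A \emph{payment scheme at time $\tau$} consists of numbers $p_{ic}\ge0$ for $c\in A_i$, such that each voter pays at most $\tau$ in total and each candidate receives at most $1$. The amounts $\sum_i p_{ic}$ are its \emph{receipts}. A scheme is \emph{maximum} if it spends as much as possible.

Let $f_\tau(T)$ be the largest amount that a scheme can pay to $T\subseteq C$. The max-flow min-cut theorem gives
\begin{align}
f_\tau(T)&=\min_{S\subseteq N}\bigl(\tau|N\setminus S|+|T\cap A(S)|\bigr)\label{eq:votercut}\\
&=\min_{U\subseteq T}\bigl(\tau|N(U)|+|T\setminus U|\bigr).\label{eq:candcut}
\end{align}
Hence $f_\tau(T)$ is continuous, nondecreasing, and piecewise linear in $\tau$. Its breakpoints lie in the grid
\[
\Gamma=\{a/b:\ a\in\{0,\dots,m\},\ b\in\{1,\dots,n\}\}.
\]
Also $f_\tau(C)\le n\tau$ and $f_m(C)=m$.

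A vector $y\ge0$ is a \emph{base at time $\tau$} if $y(T)\le f_\tau(T)$ for all $T$ and $y(C)=f_\tau(C)$. The receipts of a maximum scheme form a base.

\begin{definition}[Spending path]
A \emph{spending path} assigns to each $\tau\in[0,m]$ a base $y(\tau)$ at time $\tau$, so that every coordinate of $y(\tau)$ is nondecreasing in $\tau$.
\end{definition}

Given a spending path, put
\begin{equation}\label{eq:readoff}
\tau_k=\min\{\tau:f_\tau(C)=k\},\qquad x(k)=y(\tau_k)\qquad(0\le k\le m).
\end{equation}
Note that $\tau_k\ge k/n$. The $m\times m$ matrix with entries $x_c(k)-x_c(k-1)$ is nonnegative, and all its row and column sums equal one. By the Birkhoff--von Neumann theorem, it is a convex combination of permutation matrices. This combination is a lottery over rankings with $\Pr[c\in W_k]=x_c(k)$. I call it the lottery of the path.

\subsection{The balanced path}

The state is a time $\tau$ together with the receipts $y$ of a maximum scheme at that time. Initially $\tau=0$ and $y=0$. While $\tau<m$, perform the following \emph{phase}.

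\begin{enumerate}
\item Let $Q=\{c:y_c=1\}$, and let $\tau^+$ be the least point of $\Gamma$ above $\tau$.
\item Maximize $\Delta\in[0,\tau^+-\tau]$ over all payment schemes at time $\tau+\Delta$ whose receipts $y'$ satisfy
\begin{gather}
y'\ge y,\qquad y'(C)=f_{\tau+\Delta}(C),\label{eq:lp1}\\
\sum_{i\in S}u_i(y'-y)\ \ge\ |S|^2\Delta\qquad\text{for all }c\notin Q\text{ and }S\subseteq N_c.\label{eq:lp2}
\end{gather}
\item Extend the path linearly from $(\tau,y)$ to $(\tau+\Delta,y')$, and make the latter the new state.
\end{enumerate}

Since $f_{\tau+\Delta}(C)$ is affine in $\Delta$ on the permitted interval, Step~2 is a linear program. Lemma~\ref{lem:progress} shows that every phase reaches $\tau^+$ or enlarges $Q$.

\subsection{Priority paths}

Fix a \emph{priority order} on $C$, and let $H_c$ be the set of candidates that precede $c$. The \emph{priority path} is
\begin{equation}\label{eq:greedy}
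y_c(\tau)=f_\tau(H_c+c)-f_\tau(H_c).
\end{equation}
Each candidate thus receives as much as possible without reducing the receipts of its predecessors. The priority order is an internal device and need not be the realized ranking. I use two orders.

\paragraph{The Phragm\'en order.}
Voters earn money at unit speed. Whenever the supporters of an unlisted candidate hold one unit together, that candidate is listed next and their balances are reset to zero. Ties follow the fixed order.

\paragraph{The ascending-weight order.}
Maintain a set $E$ of listed candidates and a weight $\lambda_i$ for each voter. Initially $E=\varnothing$ and $\lambda=0$. The \emph{score} of $c$ is $\sum_{i\in N_c}\lambda_i$.

Call $S\subseteq N$ a \emph{bottleneck} for $(E,\tau)$ if it attains the minimum in~\eqref{eq:votercut} for $T=E$. The minimized expression is submodular in $S$, so the union of all bottlenecks is again a bottleneck. While $E\ne C$, perform the following \emph{step}.

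\begin{enumerate}
\item Let $\sigma$ be the least time at which some bottleneck for $E$ contains a voter who approves a candidate outside $E$. Let $S$ be the largest bottleneck for $(E,\sigma)$.
\item Raise the weights of all voters in $S$ at equal speed, until some candidate outside $E$ has score $1$.
\item List all candidates outside $E$ that have score $1$, in the fixed order, and add them to $E$. They form the \emph{block} of this step.
\end{enumerate}

The time $\sigma$ exists and lies in $\Gamma$. Indeed, each set is a bottleneck on a closed, possibly empty or unbounded, interval whose finite endpoints lie in $\Gamma$, and $N$ is a bottleneck at time $m$. Between steps, every unlisted candidate has score below $1$. The first step has $\sigma=0$ and $S=N$, so all weights are positive from its end onward.

\paragraph{Running example.}
Consider the following profile, taken from~\cite{sv}:
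\[
A_1=\{a\},\qquad A_2=A_3=\{a,b\},\qquad A_4=\{c\}.
\]
The first step raises all weights to $1/3$ and lists $a$. The second has $\sigma=0$ and $S=\{4\}$, and lists $c$. The third has $\sigma=1/3$ and $S=\{1,2,3\}$, and lists $b$. The priority path is
\[
y_a=\min\{1,3\tau\},\qquad y_c=\min\{1,\tau\},\qquad y_b=\min\{1,\max\{0,3\tau-1\}\}.
\]
Between times $1/3$ and $2/3$, candidate $b$ gains money at speed three although it has only two supporters. This is possible because voter $1$ takes over payments that voters $2$ and $3$ had made for $a$.

Here $\tau_1=1/4$ and $\tau_2=1/2$. In the coordinates $(a,b,c)$, this gives $x(1)=(3/4,0,1/4)$ and $x(2)=(1,1/2,1/2)$. These probabilities are realized by the rankings $abc$, $acb$, and $cab$ with probabilities $1/2$, $1/4$, and $1/4$.

\section{Complexity}\label{sec:complexity}

Each value $f_\tau(T)$ takes one maximum-flow computation, as does each largest bottleneck. The grid $\Gamma$ has $O(mn)$ points. Each $\tau_k$ solves an equation $a\tau+b=k$ with integers $a\le n$ and $b\le m$. A Birkhoff--von Neumann decomposition with at most $m^2$ rankings can be computed in polynomial time.

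\paragraph{Priority paths.}
The Phragm\'en order is computable in polynomial time~\cite{phragmen}. The ascending-weight order takes at most $m$ steps, and each step finds $\sigma$ by scanning $\Gamma$. A step multiplies a common denominator of the weights by an integer at most $n$, and raises each weight by at most $1$. All numbers therefore have polynomial length. Given the order, \eqref{eq:readoff} and~\eqref{eq:greedy} require $O(m^2)$ further flow computations.

\paragraph{The balanced path.}
By Lemma~\ref{lem:progress}, there are at most $|\Gamma|+m$ phases. Put $v_i=u_i(y'-y)\ge0$. For fixed $c$ and $s=|S|$, condition~\eqref{eq:lp2} says that the $s$ smallest values $v_i$ with $i\in N_c$ sum to at least $s^2\Delta$. This holds if and only if there are $\theta\ge0$ and $w_i\ge0$ such that
\[
w_i\ge\theta-v_i\quad(i\in N_c),\qquad s\theta-\sum_{i\in N_c}w_i\ge s^2\Delta .
\]
Each linear program thus has polynomial size.

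Its constraint matrix has integer entries of polynomial magnitude. The quantities $\tau$, $\tau^+$, and $y$ occur only on the right-hand side, with integer coefficients. Choose an optimal vertex in each phase. By Cramer's rule, a common denominator of the state is then multiplied only by the denominator of $\tau^+$ and by a subdeterminant of the matrix. Its length grows by an additive polynomial per phase. Since $\tau\le m$ and $y\le1$, the whole computation has polynomial bit complexity.

\section{Proofs of the guarantees}\label{sec:proof}

\paragraph{Proof map.}
I first show that every spending path yields GRP. I then show that the balanced path can always be extended, which gives Theorem~\ref{thm:average}. Two uncrossing inequalities establish the properties common to all priority paths. The last two subsections treat the two priority orders.

\subsection{From paths to proportional lotteries}

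\begin{lemma}\label{lem:path}
The lottery of any spending path satisfies GRP at every size.
\end{lemma}

\begin{proof}
Fix $k$ and $S\subseteq N$, and put $\tau=\tau_k$. Let $Z$ attain the minimum in~\eqref{eq:votercut} for $T=C$. Using the voter set $Z\cup S$ in the same formula gives
\[
f_\tau(C\setminus A(S))\le\tau|N\setminus(Z\cup S)|+|A(Z)\setminus A(S)|.
\]
Since $x=x(k)$ is a base at time $\tau$,
\begin{align*}
x(A(S))&\ge f_\tau(C)-f_\tau(C\setminus A(S))\\
&\ge\tau|S\setminus Z|+|A(Z)\cap A(S)|\\
&\ge\frac kn|S\setminus Z|+|A(S\cap Z)|.
\end{align*}
The last expression is the term for $R=S\cap Z$ in the definition of GRP.
\end{proof}

\subsection{The average-representation guarantee}

\begin{lemma}\label{lem:extend}
Let $y$ be the receipts of a maximum scheme at time $\tau$, and let $Q=\{c:y_c=1\}$. For every sufficiently small $\Delta>0$, some scheme at time $\tau+\Delta$ has receipts $y'$ satisfying~\eqref{eq:lp1} and~\eqref{eq:lp2}.
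\end{lemma}

\begin{proof}
If $Q=C$, take $y'=y$. Otherwise choose $\Delta>0$ with $n\Delta\le1-y_c$ for all $c\notin Q$. Let $p$ be the given scheme. Call a voter \emph{open} if she approves a candidate outside $Q$, and let $O$ be the set of open voters.

Consider the \emph{relaxed} payment problem, in which candidates outside $Q$ may receive unlimited amounts. The scheme $p$ is maximum for the relaxed problem at time $\tau$. Indeed, an augmenting path would end at a candidate outside $Q$. That candidate has spare capacity in the original problem too, contradicting the maximality of $p$.

\emph{Step 1: reassigning payments.}
Consider the relaxed schemes $q$ at time $\tau+\Delta$ with the following properties:
\begin{itemize}
\item every candidate in $Q$ receives exactly $1$;
\item $q_{ic}\ge p_{ic}$ whenever $c\notin Q$;
\item every open voter pays at least $\Delta$ more to $C\setminus Q$ than she does in $p$.
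\end{itemize}
Such a scheme exists, because each open voter can spend her new income outside $Q$. By compactness, choose one that spends the most.

I claim that $q$ is maximum for the relaxed problem. Otherwise there is an augmenting path from a voter with unspent money to a candidate outside $Q$. Cut this path at its first open voter, and let her pay a candidate outside $Q$ directly. All earlier candidates on the path lie in $Q$, since they are approved by voters who are not open. Augmenting along the shortened path preserves the three properties and increases spending. This contradiction proves the claim.

For $i\in O$, let $b_i\ge\Delta$ be the increase in her payments to $C\setminus Q$, and put $B=\sum_{i\in O}b_i$. Then $B$ is the increase of the relaxed optimum between times $\tau$ and $\tau+\Delta$. No cut capacity grows by more than $n\Delta$, so $B\le n\Delta$.

\emph{Step 2: distributing the new money.}
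Among nonnegative vectors $z$ supported on $C\setminus Q$ with $z(C)=B$, choose one that maximizes
\[
\sum_{i\in O}b_i\log u_i(z).
\]
At the optimum, $u_i(z)>0$ for all $i\in O$. The first-order conditions give a number $\mu$ such that $\sum_{i\in N_c}b_i/u_i(z)\le\mu$ for every $c\notin Q$, with equality if $z_c>0$. Multiplying by $z_c$ and summing gives $B=\mu B$. Hence
\begin{equation}\label{eq:nash}
\sum_{i\in N_c}\frac{b_i}{u_i(z)}\le1\quad\text{for }c\notin Q,\qquad\text{with equality if }z_c>0.
\end{equation}

Keep the payments of $q$ to $Q$. For $c\notin Q$ and $i\in N_c$, replace $q_{ic}$ by $p_{ic}+b_iz_c/u_i(z)$. Each voter's total payment is unchanged. By~\eqref{eq:nash}, the new receipts are $y'=y+z$. They are at most $1$, because $z_c\le B\le n\Delta$. The new scheme is therefore feasible for the original problem and attains the relaxed optimum. This proves~\eqref{eq:lp1}.

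Finally, let $c\notin Q$ and $S\subseteq N_c$. Every member of $S$ is open. The Cauchy--Schwarz inequality, the bound $b_i\ge\Delta$, and~\eqref{eq:nash} give
\[
|S|^2\le\Bigl(\sum_{i\in S}u_i(z)\Bigr)\Bigl(\sum_{i\in S}\frac1{u_i(z)}\Bigr)\le\frac1\Delta\sum_{i\in S}u_i(z),
\]
which is~\eqref{eq:lp2}.
\end{proof}

\begin{lemma}\label{lem:progress}
Every phase of the balanced path reaches time $\tau^+$ or strictly enlarges $Q$.
\end{lemma}

\begin{proof}
The linear program is feasible with $\Delta=0$, and its objective is bounded. Suppose that its optimum $(\Delta,y')$ has $\tau+\Delta<\tau^+$ and leaves $Q$ unchanged. Apply Lemma~\ref{lem:extend} to the state $(\tau+\Delta,y')$, with an increment $\Delta'>0$ small enough that $\tau+\Delta+\Delta'\le\tau^+$. Let $y''$ be the resulting receipts. The two increments satisfy~\eqref{eq:lp2} for the same set $Q$, so these inequalities can be added. Then $(\Delta+\Delta',y'')$ is feasible for the original program, contradicting optimality.
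\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
By Lemma~\ref{lem:progress}, the construction reaches time $m$. Within a phase, convex combinations of the two end schemes are feasible at the intermediate times. They are maximum because $f_\tau(C)$ is affine on the phase. The receipts never decrease, so the balanced path is a spending path. Lemma~\ref{lem:path} gives GRP.

Fix $k$, a candidate $c$ with $y_c(\tau_k)<1$, and a nonempty group $S\subseteq N_c$. Then $c\notin Q$ in every phase that starts before $\tau_k$. By~\eqref{eq:lp2} and linear interpolation, the total utility of $S$ grows at rate at least $|S|^2$ throughout $[0,\tau_k]$. Therefore
\[
\sum_{i\in S}u_i(x(k))\ge|S|^2\tau_k\ge|S|^2\frac kn .
\]
This is AJR+. The statement about cohesive groups follows from Observation~\ref{obs:implications}.
\end{proof}

\subsection{Common lemmas for priority paths}

In this subsection, $f'$ and $N'$ refer to a profile obtained by adding zero or more approvals for one candidate $c$. Thus $f'_\tau(H)=f_\tau(H)$ whenever $c\notin H$.

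\begin{lemma}\label{lem:marginal}
If $\tau\le\tau'$ and $H'\subseteq H\subseteq C\setminus\{c\}$, then
\[
f'_{\tau'}(H'+c)-f'_{\tau'}(H')\ \ge\ f_\tau(H+c)-f_\tau(H).
\]
\end{lemma}

\begin{proof}
Let $U_1$ and $U_2$ attain the minima in~\eqref{eq:candcut} for $f'_{\tau'}(H'+c)$ and $f_\tau(H)$, respectively. Put $P_1=N'(U_1)$ and $P_2=N(U_2)$. I use $U_1\cup U_2\subseteq H+c$ to bound $f_\tau(H+c)$, and $U_1\cap U_2\subseteq H'$ to bound $f_{\tau'}(H')$. The voter terms sum to at most
\[
\tau|P_1\cup P_2|+\tau'|P_1\cap P_2|
=\tau|P_1|+\tau|P_2|+(\tau'-\tau)|P_1\cap P_2|
\le\tau'|P_1|+\tau|P_2|.
\]
The candidate terms sum to $|H|+|H'|+1-|U_1|-|U_2|$, exactly as they do for the two minimizers. Hence
\[
f_\tau(H+c)+f_{\tau'}(H')\le f'_{\tau'}(H'+c)+f_\tau(H).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spill}
Let $c\notin H$. If $f'_\tau(H+c)-f'_\tau(H)<1$, then
\[
f'_\tau(C)-f'_\tau(H+c)\ \le\ f_\tau(C)-f_\tau(H+c).
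\]
\end{lemma}

\begin{proof}
Let $U_1$ and $U_2$ attain the minima in~\eqref{eq:candcut} for $f'_\tau(H+c)$ and $f_\tau(C)$, respectively. If $c\notin U_1$, then $f'_\tau(H+c)\ge f'_\tau(H)+1$, contrary to the hypothesis. So $c\in U_1$, and
\[
N'(U_1\cup U_2)=N'(U_1)\cup N(U_2),\qquad N(U_1\cap U_2)\subseteq N'(U_1)\cap N(U_2).
\]
Use $U_1\cup U_2$ to bound $f'_\tau(C)$ and $U_1\cap U_2$ to bound $f_\tau(H+c)$. The two bounds sum to at most $f'_\tau(H+c)+f_\tau(C)$.
\end{proof}

Call a method of choosing the priority order \emph{monotone} if adding an approval for $c$ never gives $c$ a new predecessor.

\begin{lemma}[Lifting]\label{lem:lift}
Every priority path is a spending path. If the priority order is chosen by a monotone method, the resulting rule is candidate monotone.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:marginal} with an unchanged profile. Taking $H'=H$ shows that $y_c(\tau)$ is nondecreasing in $\tau$. Taking $\tau'=\tau$ shows that, for every $T\subseteq C$,
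\[
y(\tau)(T)\le\sum_{c\in T}\bigl(f_\tau((H_c\cap T)+c)-f_\tau(H_c\cap T)\bigr)=f_\tau(T).
\]
Equality holds when $T$ is a prefix of the order, and in particular when $T=C$. The coordinates are nonnegative, so $y$ is a spending path.

Now let a voter add an approval for $c$. Let $H$ and $H'\subseteq H$ be the predecessor sets of $c$ before and after the change. Fix $k$, let $\tau$ and $\tau'$ be the two values of $\tau_k$, and let $x_c$ and $x'_c$ be the two selection probabilities.

If $\tau'\ge\tau$, then $x'_c\ge x_c$ by Lemma~\ref{lem:marginal}. If $x'_c=1$, there is nothing to prove. In the remaining case, $\tau'<\tau$ and Lemma~\ref{lem:spill} applies to $H'$ at time $\tau'$. With $y$ denoting the path of the original profile,
\begin{align*}
k-x'_c&=f'_{\tau'}(C)-f'_{\tau'}(H'+c)+f'_{\tau'}(H')\\
&\le f_{\tau'}(C)-\bigl(f_{\tau'}(H'+c)-f_{\tau'}(H')\bigr)&&\text{(Lemma~\ref{lem:spill})}\\
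&\le f_{\tau'}(C)-y_c(\tau')&&\text{(Lemma~\ref{lem:marginal})}\\
&=\sum_{d\ne c}y_d(\tau')\ \le\ \sum_{d\ne c}y_d(\tau)\ =\ k-x_c.&&
\end{align*}
Hence $x'_c\ge x_c$ in every case.
\end{proof}

\subsection{The efficiency guarantee}

\begin{lemma}\label{lem:bottleneck}
Consider a step of the ascending-weight order, with data $E$, $\sigma$, and $S$. The priority path has the following properties.
\begin{enumerate}
\item If $\tau<\sigma$ and $c\notin E$, then $y_c(\tau)=0$.
\item If $\tau\ge\sigma$ and $c\in E\cap A(S)$, then $y_c(\tau)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E$ is a prefix of the order, $y(\tau)(E)=f_\tau(E)$ at all times.

For $\tau<\sigma$, every bottleneck $Z$ for $(E,\tau)$ has $A(Z)\subseteq E$. Using $Z$ in~\eqref{eq:votercut} gives $f_\tau(C)\le f_\tau(E)$. This proves the first claim.

At time $\sigma$,
\[
y(\sigma)(E)=\sigma|N\setminus S|+|E\cap A(S)|,
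\qquad
y(\sigma)(E\setminus A(S))\le f_\sigma(E\setminus A(S))\le\sigma|N\setminus S|.
\]
Subtracting shows that every candidate in $E\cap A(S)$ has receipt $1$. Receipts never decrease, which proves the second claim.
\end{proof}

\begin{lemma}\label{lem:weights-monotone}
The ascending-weight order is monotone.
\end{lemma}

\begin{proof}
Let voter $i$ add an approval for $c$, and compare the old and new runs. Suppose they begin a step with the same weights and the same set $E$, where $c\notin E$. This holds initially. Bottlenecks depend only on approvals inside $E$, so they agree in the two runs. Consequently, the new time $\sigma'$ is at most the old time $\sigma$.

If $\sigma'<\sigma$, then $c$ is the only unlisted candidate approved by the largest bottleneck at time $\sigma'$. The new run lists $c$ alone, so its predecessors form $E$. All of them also precede $c$ in the old run.

If $\sigma'=\sigma$, both runs raise the same weights. Every candidate other than $c$ has the same score in both. The new score of $c$ exceeds its old score by $\lambda_i$, which is positive when the raising stops. There are three cases.
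\begin{itemize}
\item The new block does not contain $c$. Then the two steps coincide, and the comparison continues with the next step.
\item The new block is $\{c\}$. Then the predecessors of $c$ form $E$, as above.
\item The new block is $D+c$, with $D\ne\varnothing$ and $c\notin D$. Then the old step stops at the same weights, and its block is $D$. So all of $E\cup D$ precedes $c$ in the old run.
\end{itemize}
In every case, $c$ gains no predecessor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Use the priority path of the ascending-weight order. GRP and candidate monotonicity follow from Lemmas~\ref{lem:path}, \ref{lem:lift}, and~\ref{lem:weights-monotone}.

Fix $k\ge1$ and put $x=y(\tau_k)$. Stop the construction just before the first step with $\sigma>\tau_k$. If there is no such step, let it finish. Let $E$, $\lambda$, and $s_c$ be the listed set, the weights, and the scores at that point. The first step has $\sigma=0$, so it has been performed and all weights are positive.

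If $s_c<1$, then $c\notin E$, and $x_c=0$ by the first part of Lemma~\ref{lem:bottleneck}. Now suppose $s_c>1$. Candidates are listed at score exactly $1$, so some completed step raised the weight of a supporter of $c$ after $c$ was listed. That step had $\sigma\le\tau_k$, and the second part of Lemma~\ref{lem:bottleneck} gives $x_c=1$.

Therefore, every $z\in[0,1]^C$ with $z(C)=k$ satisfies
\[
\sum_{i\in N}\lambda_i\bigl(u_i(z)-u_i(x)\bigr)=\sum_{c\in C}(s_c-1)(z_c-x_c)\le0 .
\]
Since all weights are positive, $z$ is not a Pareto improvement on $x$.
\end{proof}

\subsection{The best-of-both-worlds guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:bobw}]
Use the priority path of the Phragm\'en order. Suppose that a voter adds an approval for $c$. Until $c$ is listed in the new run, both runs list the same candidates and have the same balances. During that time, the supporters of $c$ hold at least as much in the new run as in the old one. So $c$ gains no predecessor, and the order is monotone. Lemmas~\ref{lem:path} and~\ref{lem:lift} give GRP and candidate monotonicity.

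Fix $k$, and let $P$ be the set of candidates that Phragm\'en's process has listed up to and including time $k/n$. Its payments show that $f_{k/n}(P)=|P|$. Since $P$ is a prefix of the order, $y_d(k/n)=1$ for every $d\in P$. As $\tau_k\ge k/n$, every realization of $W_k$ contains $P$.

Suppose that some realization violates PJR+, with witness $c\notin W_k$, $S\subseteq N_c$, and $\ell$. By time $k/n$, the members of $S$ have earned $|S|k/n\ge\ell$ in Phragm\'en's process. They have paid only for candidates in $P\cap A(S)$, and there are at most $\ell-1$ of these. They therefore still hold at least one unit. The process would then have listed $c$, contradicting $c\notin P$.
\end{proof}

The Hare quota $n/k$ in this theorem cannot be replaced by the Droop quota $n/(k+1)$ used in~\cite{ai}. Take $k=1$, with two voters approving only $a$ and one approving only $b$. The Droop form of PJR+ forces $a$ to be ranked first surely, whereas GRP requires $x_b(1)\ge1/3$.

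\section{Conclusion \& Future Work}

For lotteries, committee monotonicity is compatible with the optimal average guarantee for cohesive groups, together with group resource proportionality. GRP at all sizes is also compatible with candidate monotonicity and either efficiency or ex-post PJR+. Each lottery can be computed exactly in polynomial time.

The main open question is still whether a single ranking can satisfy EJR at every prefix. Theorem~\ref{thm:average} shows that any obstruction must come from the indivisibility of candidates: for every profile, some mixture of rankings gives each cohesive group the required average at every size. Two further questions are whether a lottery over rankings can satisfy FJR ex ante at every size, and whether ex-ante AJR+ is compatible with candidate monotonicity.

\section*{Usage of GenAI}

This paper, including its proofs, was written by an AI system. The proofs have not been machine-checked.

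\end{document}
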